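\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\begin{center}
{\Large\bf Ising and monomer--dimer free energies that satisfy\\[2pt] no algebraic differential equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that two nearest-neighbour lattice models, each with a single variable and no adjustable parameter, have free energies that satisfy no algebraic differential equation. The first is the isotropic, zero-field Ising ferromagnet with spin $1$ on the sites and spin $\frac12$ on the bonds of the simple cubic, body-centred cubic, face-centred cubic, diamond, square or kagome lattice. The second is the uniform monomer--dimer model on the Archimedean $(3,12^2)$ lattice and on its three-dimensional analogue. None of these free energies can therefore be written in terms of spanning tree generating functions, Mahler measures or hypergeometric functions. For the Ising model we continue the high-temperature series $2$-adically to an imaginary temperature, where its Taylor coefficients are rational numbers that grow faster than any power of $n!$. For the monomer--dimer model we expand about close packing.
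\end{abstract}

\section{Introduction}

The free energies of the planar Ising and dimer models are Mahler measures, and so are spanning tree constants. Guttmann and Rogers \cite{GR} introduced the spanning tree generating function (STGF) and evaluated it for the four standard three-dimensional lattices. They remarked that its link with the Ising model seems to be confined to planar lattices, so that their formulas give no information about the three-dimensional free energy. One would like to know whether any formula of this kind can exist.

The known negative results, reviewed below, need a second parameter in the free energy, either an anisotropy or a magnetic field. Here we treat models that have none. Theorem~\ref{thm:ising} states that the isotropic zero-field mixed-spin Ising ferromagnet, on the decorated form of each of those four lattices, has a free energy satisfying no algebraic differential equation, linear or not. Theorem~\ref{thm:dimer} states the same for the monomer--dimer problem on the $(3,12^2)$ lattice. We do not settle the spin-$\frac12$ model on the undecorated simple cubic lattice, or the monomer--dimer problem on the square lattice.

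Section 2 defines the models and reviews earlier work. Section 3 gives two restrictions that a differential equation places on the coefficients of a power series. In Section 4 we count spanning trees to show that rapid growth survives the cancellations in a cluster expansion. The Ising model is treated in Section 5 and the monomer--dimer model in Section 6.

\section{Ising models and dimers on a lattice}

By a {\it lattice} $\LL$ of dimension $d$ we mean a connected simple graph of bounded degree on which $\Z^d$ acts freely, with a finite number $\nu$ of sites per unit cell. We always take $d\ge2$, and write $\LL_N=\LL/N\Z^d$. The letters $c$ and $C$ denote positive constants that may change from line to line.

For a finite set $A$ of sites, let $E(A)$ be the set of bonds with both ends in $A$, and $\partial A$ the set with exactly one end in $A$. Since $\LL$ is roughly isometric to $\Z^d$, it satisfies the isoperimetric inequality \cite[\S4]{Woess}
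\begin{equation}\label{iso}
|A|\le C\,|\partial A|^{d/(d-1)}.
\end{equation}
We shall need connected sets for which this is sharp. Let $B_\ell$ be a cube of $\ell^d$ cells. Translate a fixed, sufficiently large, finite connected subgraph over the surface of the cube, which is connected because $d\ge 2$. This gives a connected subgraph $R_\ell$ with $O(\ell^{d-1})$ sites that contains both ends of every bond of $\partial B_\ell$. Let $A_\ell$ consist of the sites of $B_\ell$ and of $R_\ell$. Every path leaving $B_\ell$ meets $R_\ell$, so $A_\ell$ is connected, and
\begin{equation}\label{box}
|A_\ell|=\nu\ell^d+O(\ell^{d-1}),\qquad |\partial A_\ell|=O(\ell^{d-1}).
\end{equation}

In the {\it mixed-spin Ising model} on the decorated lattice, each site $i$ of $\LL$ carries a spin $S_i\in\{-1,0,1\}$, and the midpoint of each bond $e$ carries a spin $\sigma_e\in\{-1,1\}$. All nearest neighbours interact with the same coupling $K=J/k_BT$. There is no magnetic field and no crystal field. The reduced free energy per cell is
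\begin{equation}\label{defF}
F(K)=\lim_{N\to\infty}\frac{1}{N^{d}}\log Z_N,\qquad
Z_N=\sum_{S,\sigma}\exp\Big(K\sum_{e=ij\in\LL_N}\sigma_e(S_i+S_j)\Big).
\end{equation}
By the usual high-temperature expansion \cite[Ch.~5]{FV}, $F$ is analytic near $K=0$ and its Taylor coefficients are the limits of the finite-volume ones. Decorating the square, simple cubic and diamond lattices gives the Lieb, perovskite and cristobalite networks. In each of these all bonds are equivalent by symmetry. If the two kinds of spin are interchanged, the planar models are solved by the decoration transformation \cite{F59}.

For the {\it monomer--dimer model}, let $\LL$ have co-ordination number $3$, and suppose that $|\partial A|\ge3$ for every finite non-empty $A$. Form $\LL^\triangle$ by replacing each site with a triangle, each corner of which takes over one of the three bonds. The honeycomb lattice gives the $(3,12^2)$ lattice, and the Laves graph gives a vertex-transitive lattice in three dimensions. Give every dimer weight $1$ and every monomer weight $\mu$, and let $Z^\triangle_\ell$ be the partition function on the triangles over $B_\ell$. Heilmann and Lieb \cite{HL} proved that
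\begin{equation}\label{defD}
D(\mu)=\lim_{\ell\to\infty}\ell^{-d}\log Z^\triangle_\ell
\end{equation}
exists and is analytic for $\mu>0$. On the $(3,12^2)$ lattice the close-packed problem is solved by Pfaffians \cite{F66,Wu06}.

Rigorous work on unsolvability grew out of the study of anisotropic series. Hansel, Maillard, Oitmaa and Velgakis \cite{HMOV} examined the poles of the coefficients of such series, and Guttmann and Enting \cite{GE} proposed their accumulation as a test of solvability. Rechnitzer \cite{Rech} made this rigorous for self-avoiding polygons. Recently Tu \cite{Tu} proved that the anisotropic simple cubic Ising free energy is not D-finite. Li, Li, Qi and Sun \cite{LLQS} excluded non-linear equations as well. They also proved that the {\it exponential} of the isotropic free energy is not D-finite, but left the isotropic free energy itself open.

The work closest to ours is that of Luo and Tian \cite{LT1,LT2}. They showed that the Ising free energy at a fixed non-zero value of $H/k_BT$ satisfies no algebraic differential equation in $K$. In their argument the field gives each droplet a weight exponential in its volume, while the order of the series is set by its surface, and in \cite{LT2} the fugacity is replaced by a Galois conjugate. We use the same competition between volume and surface, which also underlies Isakov's theorem \cite{Isa,FP} on the singularity at a first-order transition. Our task is to find a weight exponential in the volume in models that have no field.

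\section{Mahler measures and differential equations}

The STGF of the square lattice is the Mahler measure $T_{sq}(z)={\rm m}(4/z+x+x^{-1}+y+y^{-1})$ \cite{GR}. With $v=\tanh K$, Onsager's free energy \cite{Ons} can be written (compare \cite{Vis}) as
\begin{equation}\label{onsager}
\frac12\log\frac{4v}{1-v^2}+\frac12\,T_{sq}\!\left(\frac{4v(1-v^2)}{(1+v^2)^2}\right).
\end{equation}

An analytic function or formal power series $g(t)$ is {\it differentially algebraic} if
$$P(t,g,g',\dots,g^{(q)})=0$$
for some non-zero polynomial $P$ with complex coefficients. Such functions are closed under arithmetic operations, differentiation, integration, composition and inversion \cite{Rubel}. They include the elementary, hypergeometric and elliptic functions, modular forms and the Painlev\'e transcendents. They also include the Mahler measure of any Laurent polynomial that has no zero on the unit torus and whose coefficients are real algebraic functions of $t$, since its derivative satisfies a Picard--Fuchs equation. In particular they include all STGFs and lattice Green functions, and every finite expression built from these in the manner of \eqref{onsager}.

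A series $\sum g_nt^n$ is {\it Gevrey of order $\kappa$} if $|g_n|\le C^n n!^\kappa$ for all $n\ge1$. Maillet's theorem \cite{Mai,Mah} states that every differentially algebraic formal power series is Gevrey of some finite order. This is enough for the Ising model.

For dimers we need a finer statement. For linear equations it is contained in the work of Ramis \cite{Ram}, and it is close to Sibuya's theorem on exact Gevrey orders \cite[Appendix~2]{Sib}. We give a direct proof using P\'olya peaks.

\begin{lemma}\label{lem:type}
Let $g=\sum g_nt^n$ be differentially algebraic, and suppose that $|g_n|^{1/n}=o(n^s)$ for some $s>0$. Then $g$ is Gevrey of some order less than $s$.
\end{lemma}

\begin{proof}
Suppose not, and write $|g_m|^{1/m}=m^se^{-\alpha(m)}$ for $m\ge1$, allowing $\alpha(m)=+\infty$. Then $\alpha(m)\to\infty$, but $\alpha(n_0)=o(\log n_0)$ along some sequence $n_0\to\infty$. For each such $n_0$, let $m=n$ minimise $\alpha(m)+\frac s2|\log(m/n_0)|$. Comparison with $m=n_0$ shows that $n=n_0^{1+o(1)}$ and $\alpha(n)=o(\log n)$. So $R=|g_n|^{1/n}$ satisfies
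\begin{equation}\label{Rsize}
R=o(n^s),\qquad R=n^{s-o(1)}.
\end{equation}
The triangle inequality gives $\alpha(m)\ge\alpha(n)-\frac s2|\log(m/n)|$ for all $m$. Hence, for any fixed $J$,
\begin{equation}\label{peak}
|g_m|\le R^m(m/n)^{sm/2}\quad(1\le m\le n),\qquad |g_m|\le C R^m\quad(|m-n|\le J).
\end{equation}

Put $\theta=t\,d/dt$, and choose a non-zero $P(t,Y_0,\dots,Y_q)$ of least total degree $\Delta$ in the $Y_i$ such that $P(t,g,\theta g,\dots,\theta^qg)=0$. Define polynomials $p_j$ by
$$\sum_{i=0}^q\frac{\partial P}{\partial Y_i}(t,g,\dots,\theta^qg)\,X^i=\sum_{j\ge0}p_j(X)\,t^j .$$
By minimality they are not all zero. Let $h$ be the largest of the indices $j$ that maximise $\deg p_j-sj$. Fix $J\ge h$, put $N=n+h$, and let $\tilde g$ consist of the terms of $g$ of degree less than $N-J$. Expanding $P$ about $\tilde g$ gives, for large $n$,
\begin{equation}\label{rec}
\sum_{j=0}^Jp_j(N-j)\,g_{N-j}=-[t^N]\,P(t,\tilde g,\dots,\theta^q\tilde g).
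\end{equation}

On the left, the term $j=h$ has modulus at least $c\,n^{\deg p_h}R^n$. By \eqref{peak}, the ratio of any other term to it is
$$O\Big(n^{(\deg p_j-sj)-(\deg p_h-sh)}\,(R/n^s)^{h-j}\Big).$$
This tends to zero by \eqref{Rsize}, because either the power of $n$ is negative, or it is zero and $j<h$. So the left side has modulus at least $cR^n$.

The right side is a sum of $O(n^\Delta)$ products of at most $\Delta$ coefficients $g_{m_i}$, each multiplied by a factor $O(n^{q\Delta})$. If $l$ is the degree of $P$ in $t$, then $N-l\le\sum m_i\le N$, and every $m_i<N-J$. For $J>l$, the second largest index $m$ therefore lies between $m_0=(J-l)/\Delta$ and $2n/3$. It follows that
$$(m/n)^m\le (m/n)^{m_0}(2/3)^{m-m_0}\le Cn^{-m_0}.$$
By \eqref{peak}, the right side of \eqref{rec} is $O(R^n\,n^{\Delta+q\Delta+sh-sm_0/2})$. This is $o(R^n)$ if $J$ is large enough, a contradiction.
\end{proof}

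\section{Cluster expansions and spanning trees}

A {\it polymer} $\gamma$ is an object supported on a non-empty connected set of $|\gamma|$ sites, there being finitely many polymers with each support. Certain pairs of polymers are {\it incompatible}. Each polymer is incompatible with itself, and incompatible polymers have overlapping or adjacent supports. The partition function is the sum of $\prod w(\gamma)$ over all compatible collections. We assume that everything is invariant under $\Z^d$.

The logarithm of the partition function, per cell, is given by the cluster series \cite[Ch.~5]{FV}
\begin{equation}\label{cluster}
g=\sum_{r\ge1}\frac1{r!}\ \sideset{}{'}\sum_{(\gamma_1,\dots,\gamma_r)}\phi(\gamma_1,\dots,\gamma_r)\,w(\gamma_1)\cdots w(\gamma_r),
\end{equation}
where the prime denotes a sum over translation classes. Here $\phi=1$ when $r=1$. In general, by Penrose's inequality \cite{Pen}, $|\phi|$ is at most the number of spanning trees of the graph on $\{1,\dots,r\}$ whose edges are the incompatible pairs.

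We use \eqref{cluster} in two standard ways. First, suppose that the weights are formal power series and that $w(\gamma)$ has order at least $|\gamma|$. Then each coefficient of $g$ equals the corresponding coefficient on $\LL_N$ for all large $N$.

Secondly, suppose that positive weights $\bar w$ satisfy the Koteck\'y--Preiss condition
\begin{equation}\label{KP}
\sum_{\gamma'\text{ incompatible with }\gamma}\bar w(\gamma')\,e^{\delta|\gamma'|}\le\delta|\gamma|\qquad\text{for all }\gamma,
\end{equation}
with $\delta>0$. Then the absolute values of the terms of \eqref{cluster}, with weights $\bar w$, sum to at most $\sum'\bar w(\gamma)e^{\delta|\gamma|}$ (\cite{KP} and \cite[Theorem~5.4]{FV}). When this is finite and $|w|\le\bar w$, the series converges to the free energy taken along the cubes $B_\ell$.

The terms of \eqref{cluster} have both signs. The next lemma shows that they cannot cancel rapid growth in the one-polymer sum $W=\sum' w(\gamma)$.

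\begin{lemma}\label{lem:growth}
Let $b\ge1$, and let the $w(\gamma)$ be power series in $t$ with non-negative coefficients. Suppose that $[t^n]w(\gamma)\ne0$ only when $n\ge b$ and $|\gamma|\le Cn^2$. If $\kappa>2/b$ and $W$ is not Gevrey of order $\kappa$, then neither is $g$.
\end{lemma}

\begin{proof}
At most $C|\gamma||\gamma'|$ translates of $\gamma'$ are incompatible with $\gamma$. By Cayley's formula, the sum of $\prod_{ij\in T}|\gamma_i||\gamma_j|$ over all trees $T$ on $\{1,\dots,r\}$ is $(\prod|\gamma_i|)(\sum|\gamma_i|)^{r-2}$. Penrose's inequality therefore gives
\begin{equation}\label{tree}
|g_n-W_n|\le\sum_{r\ge2}\frac{C^{r-1}n^{2(r-2)}}{r!}\sum_{\substack{n_1+\dots+n_r=n\\ n_i\ge b}}\ \prod_{i=1}^r n_i^2\,W_{n_i}.
\end{equation}

The sequence $(W_n/n!^\kappa)^{1/n}$ is unbounded. Let $n$ run through the indices at which it exceeds all its earlier values. For these $n$,
$$\prod_i W_{n_i}\le W_n\Big(\frac{n_1!\cdots n_r!}{n!}\Big)^\kappa .$$
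At the cost of a factor $r$ we may suppose that $n_1$ is the largest part, so that the others are at most $n/2$. From $n!/n_1!\ge(n/e)^{n-n_1}$ and $m!\le em(m/e)^m$ we obtain
$$\frac{n_1!\cdots n_r!}{n!}\le\prod_{i\ge2}e\,n_i\,(n_i/n)^{n_i}.$$
Substitution in \eqref{tree} gives $|g_n-W_n|\le(e^{\tau_n}-1)W_n$, where
$$\tau_n=Cn^2\sum_{b\le m\le n/2}m^{2+\kappa}(m/n)^{\kappa m}.$$
Since $(m/n)^m\le(m/n)^b\,2^{b-m}$ in this range, $\tau_n=O(n^{2-\kappa b})\to0$. So $g_n\sim W_n$ along the chosen indices.
\end{proof}

\section{The Ising model}

Throughout this section every site of $\LL$ has the same even co-ordination number $k$.

\subsection{A $2$-adic free energy}

Summing over $\sigma_e$ in \eqref{defF} leaves a factor $2\cosh K(S_i+S_j)$ on each bond. With $y=\cosh^2K$,
$$\cosh K(S_i+S_j)=\begin{cases}1&\text{if } S_i=S_j=0,\\ y^{1/2}&\text{if exactly one of them is } 0,\\ y+(y-1)S_iS_j&\text{if neither is } 0.\end{cases}$$
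Fix the set $A$ of sites with non-zero spin, expand the product over $E(A)$, and sum over the signs. The result is $2^{|A|}Q_A(y)$, where
\begin{equation}\label{QA}
Q_A(y)=\sum_{\eta}(y-1)^{|\eta|}\,y^{m(A,\eta)},\qquad
m(A,\eta)=|E(A)|-|\eta|+\tfrac12|\partial A|=\tfrac k2|A|-|\eta| .
\end{equation}
The sum is over the subsets $\eta\subseteq E(A)$ that have even degree at every site. As $k$ is even, $Q_A\in\Z[y]$. Thus $Z_N=2^{k\nu N^d/2}\,\Xi_N(2,y)$, where
$$\Xi_N(\lambda,y)=\sum_{A\subseteq\LL_N}\lambda^{|A|}Q_A(y)\in\Z[\lambda,y].$$
Now $Q_A$ is the product of its values on the components of $A$. So $\Xi_N$ describes a gas of polymers, namely connected sets of sites, which are incompatible when they overlap or are adjacent. Write its cluster series as
$$f(\lambda,y)=\sum_{n\ge1}f_n(y)\,\lambda^n,\qquad f_n\in\Q[y].$$

Let $\Q_2\langle y\rangle$ be the ring of power series over the $2$-adic numbers whose coefficients tend to zero. Let $\|\cdot\|$ be the largest $2$-adic absolute value of a coefficient. This ring is complete and closed under differentiation, and the substitution $y\mapsto y+1$ is an isometric automorphism of it.

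For large $N$,
$$f_n=\frac1{N^d}\sum_{j=1}^n\frac{(-1)^{j-1}}{j}\,[\lambda^n](\Xi_N-1)^j .$$
Taking $N$ odd shows that $\|f_n\|\le n$, and hence $\|2^nf_n'\|\le n2^{-n}$. The physical value $\lambda=2$ is therefore small enough for
\begin{equation}\label{U}
U(y)=\sum_{n\ge1}2^nf_n'(y)
\end{equation}
to converge in $\Q_2\langle y\rangle$. We now identify the Taylor series of $U$ at two points.

The first is $y=1$, which is infinite temperature. The quotient $\Xi_N/(1+\lambda)^{\nu N^d}$ is the mean of $\prod\cosh K(S_i+S_j)$ over independent symmetric spins, each non-zero with probability $p=\lambda/(1+\lambda)$. Every factor is a series $1+O(y-1)$ with rational coefficients. So for $j\ge1$ the coefficient of $(y-1)^j$ in $N^{-d}\log\Xi_N$ is a polynomial $h_j(p)\in\Q[p]$. It involves only connected sets of at most $j$ bonds, and is independent of $N$ for large $N$.

At $\lambda=2$ these polynomials give the high-temperature series
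$$F=\text{constant}+\sum_{j\ge1}h_j(2/3)\,(y-1)^j .$$
On the other hand, as formal series in $\lambda$,
$$\sum_{n\ge1}\lambda^n\,[(y-1)^j]f_n=h_j\Big(\frac{\lambda}{1+\lambda}\Big).$$
The series $\lambda-\lambda^2+\lambda^3-\cdots$ converges $2$-adically to $2/3$ at $\lambda=2$, so the left side converges there to $h_j(2/3)$. Thus {\it the Taylor series of $U$ at $y=1$ is the high-temperature series of $dF/dy$.} For example, on the square lattice $f_1=y^2$ and $f_2=-y^4/2$, and $U(1)=4-8+16-\cdots=4/3=h_1(2/3)$.

The second point is $y=0$, which corresponds to $K=i\pi/2$. By \eqref{QA}, $Q_A$ is divisible by $y^{|\partial A|/2}$. By \eqref{iso}, only finitely many classes of clusters contribute to each power of $y$. Hence
$$\Phi(y)=f(2,y)\in\Q[[y]]$$
is well defined, each coefficient being a finite sum, and {\it the Taylor series of $U$ at $y=0$ is $\Phi'(y)$.}

Now suppose that $F(K)$ is differentially algebraic near $K=0$. Then the series $dF/dy\in\Q[[y-1]]$ is annihilated by a non-zero differential polynomial $P$. This condition is a system of linear equations over $\Q$ for the coefficients of $P$, so we may take these to be rational. The element $P(y,U,\dots,U^{(q)})$ of $\Q_2\langle y\rangle$ has Taylor series zero at $y=1$, and is therefore zero. Expanding it at $y=0$ gives $P(y,\Phi',\dots,\Phi^{(q+1)})=0$ in $\Q[[y]]$. In summary,
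\begin{equation}\label{transfer}
F\text{ differentially algebraic}\quad\Longrightarrow\quad\Phi\text{ differentially algebraic}.
\end{equation}
The coefficients of $\Phi$ are rational, so from here on we may measure them with the ordinary absolute value. To apply Lemma~\ref{lem:growth} we need a variable in which the weights are positive.

\subsection{Square, kagome, diamond, body-centred and face-centred lattices}

Suppose that $4$ divides $k$, and put $t=-y$. Since $m(A,\eta)+|\eta|=k|A|/2$ is even, the weight $2^{|A|}Q_A$ becomes
\begin{equation}\label{w1}
w(A)=2^{|A|}\sum_\eta t^{m(A,\eta)}(1+t)^{|\eta|}.
\end{equation}
The cluster series of these weights is $g(t)=\Phi(-t)$.

\subsection{Simple cubic and hypercubic lattices}

Suppose instead that $\LL$ is bipartite, so that every $|\eta|$ is even. Put $t=y/(1-y)$. Then
$$Q_A=(1+t)^{-k|A|/2}\sum_\eta t^{m(A,\eta)}.$$
Take $N$ even, so that $\LL_N$ is also bipartite, and multiply $\Xi_N$ by $(1+t)^{k\nu N^d/2}$. This removes the factor in front of the sum, and gives each site outside $A$ the weight $1+\big((1+t)^{k/2}-1\big)$. We regard the second term as the weight of a new one-site polymer $\bullet$, incompatible only with polymers containing that site.

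The cluster series of the enlarged gas is $f+\frac{k\nu}{2}\log(1+t)$, as an identity in $\Q[[\lambda,t]]$. The coefficient of each power of $t$ is a polynomial in $\lambda$, so we may put $\lambda=2$. The weights are then
\begin{equation}\label{w2}
w(A)=2^{|A|}\sum_\eta t^{m(A,\eta)},\qquad w(\bullet)=(1+t)^{k/2}-1,
\end{equation}
and their cluster series is $g(t)=\Phi\big(t/(1+t)\big)+\frac{k\nu}2\log(1+t)$.

\subsection{Large droplets}

In both cases the weights have non-negative coefficients. By \eqref{iso} and the bound $m(A,\eta)\ge|\partial A|/2$, they satisfy the hypotheses of Lemma~\ref{lem:growth} with $b=1$.

Consider the sites of odd degree in the graph with bond set $E(B_\ell)$. There is an even number of them. Since $k$ is even, each is an end of a bond of $\partial B_\ell$, and so lies in $R_\ell$. Join them in pairs by paths in $R_\ell$, and add these paths modulo $2$ to $E(B_\ell)$. The result is a set $\eta\subseteq E(A_\ell)$ with all degrees even, and $|\eta|=\frac k2\nu\ell^d+O(\ell^{d-1})$. By \eqref{box}, $m=m(A_\ell,\eta)$ is $O(\ell^{d-1})$, and by \eqref{iso} it tends to infinity with $\ell$. So \eqref{w1} or \eqref{w2} gives
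$$W_m\ge2^{|A_\ell|}\ge\exp\big(c\,m^{d/(d-1)}\big)$$
for infinitely many $m$. Hence $W$ is not Gevrey of any order, and by Lemma~\ref{lem:growth} neither is $g$. By Maillet's theorem $g$ is not differentially algebraic, and so neither is $\Phi$. With \eqref{transfer}, this proves the following.

\begin{theorem}\label{thm:ising}
Let $\LL$ be a lattice of dimension $d\ge2$ with even co-ordination number $k$. Suppose that $\LL$ is bipartite or that $4$ divides $k$. Then the free energy $F(K)$ of the isotropic zero-field model \eqref{defF} satisfies no algebraic differential equation near $K=0$. This applies to the simple cubic, body-centred cubic, face-centred cubic and diamond lattices, to the kagome lattice, and to $\Z^d$ for every $d\ge2$.
\end{theorem}

The same conclusion holds for every analytic continuation of $F$. By the closure properties of Section 3 it also holds for the partition function per site, the internal energy and the specific heat.

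\section{The monomer--dimer model}

Let $\LL$ be a lattice of co-ordination number $3$ as in Section 2, with $d=2$ or $3$, and put $s=1/(d-1)$.

\subsection{Expansion about close packing}

We first rewrite the model in terms of spins. Equivalences of this kind between monomer--dimer or vertex models and Ising models go back to Heilmann and Lieb \cite{HL} and Wu \cite{Wu74}.

Fix the dimers that join different triangles. A triangle with $j=0,1,2,3$ corners still uncovered then contributes $1$, $\mu$, $\mu^2+1$, $\mu^3+3\mu$ respectively. In each case this is the mean of $(\mu+\sigma)^j$ over $\sigma=\pm1$. Summing over the joining dimers gives each bond $ij$ of $\LL$ the factor $1+(\mu+\sigma_i)(\mu+\sigma_j)$. This equals $\mu^2+2\mu+2$, $\mu^2-2\mu+2$ or $\mu^2$, according as the spins are both positive, both negative or opposite.

At the boundary, attach a pendant site of monomer weight $\mu+1$ along each bond of $\partial B_\ell$. Such a bond then carries the factor $1+(\mu+\sigma_i)(\mu+1)$, as if the outside spin were positive. The pendant sites multiply $Z^\triangle_\ell$ by $(\mu+1)^{|\partial B_\ell|}$, and raise the monomer weight at $|\partial B_\ell|$ corners from $\mu$ to $\mu+(\mu+1)^{-1}$. For $\mu>0$ this changes $\log Z^\triangle_\ell$ by $O(\ell^{d-1})$, so it does not affect $D(\mu)$.

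Put $t=-2\mu/(\mu^2+2)$. For small $\mu$ the three bond factors are in the ratio
$$1-t\;:\;1+t\;:\;\tfrac12\big(1-\sqrt{1-2t^2}\big).$$
Take as polymers the components $A$ of the set of negative spins, incompatible when they overlap or are adjacent. Since $2|E(A)|+|\partial A|=3|A|$, their weights are
\begin{equation}\label{w3}
w(A)=\varepsilon^{|\partial A|}z^{|A|},\qquad
\varepsilon=\frac{1-\sqrt{1-2t^2}}{2\sqrt{1-t^2}}=\frac{t^2}{2}+\cdots,\qquad
z=\Big(\frac{1+t}{1-t}\Big)^{3/2}=e^{3t+t^3+\cdots}.
\end{equation}
Let $g=\sum g_nt^n$ be the formal cluster series of these weights. It is well defined by \eqref{iso}.

We compare them with the positive weights
$$\bar w(A)=\rho^{3|\partial A|/2}e^{-2\rho|A|},$$
where $\rho>0$ is small. In site percolation with density $p=e^{-\rho}$, the open component of a site $i$ equals a given finite connected set $A\ni i$ with probability at least $p^{|A|}(1-p)^{|\partial A|}$. These probabilities sum to at most $1$. As $1-p\ge\rho/2$ and $|\partial A|\ge3$, it follows that
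$$\sum_{A\ni i}\bar w(A)\,e^{\rho|A|}\le(2\rho^{1/2})^3\le\rho/4 .$$
A polymer incompatible with $A$ contains one of at most $4|A|$ sites, so \eqref{KP} holds with $\delta=\rho$. Hence, for all small $\rho$,
\begin{equation}\label{abs}
\sum_{r\ge1}\frac1{r!}\ \sideset{}{'}\sum_{(A_1,\dots,A_r)}|\phi|\ \bar w(A_1)\cdots\bar w(A_r)\le1 .
\end{equation}

For a cluster, write $a=\sum|\partial A_i|$ and $V=\sum|A_i|$. By \eqref{iso}, $V\le Ca^{1+s}$. In the sector $|\arg(-t)|\le\pi/4$, with $\rho=|t|$ small, we have $|\varepsilon|\le\rho^2$ and $|z|\le e^{-2\rho}$. So by \eqref{abs} the clusters with $a>a_0$ contribute at most $|t|^{a_0/2}$ to \eqref{cluster}. The remaining clusters fall into finitely many classes. Their sum is analytic at $t=0$, and its Taylor series agrees with $g$ up to order $2a_0$.

The cluster series therefore converges in this sector to an analytic function $G(t)$ with asymptotic expansion $g$. For small $\mu>0$,
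$$D(\mu)=\frac{3\nu}{2}\log(\mu^2+2\mu+2)-\nu\log2+G(t).$$
If $D$ satisfies an algebraic differential equation on some interval, then by analyticity it does so for all $\mu>0$, and so $G$ satisfies one in the sector. Asymptotic expansions in a sector may be multiplied and, in its interior, differentiated term by term. Hence
\begin{equation}\label{transfer2}
D\text{ differentially algebraic}\quad\Longrightarrow\quad g\text{ differentially algebraic}.
\end{equation}

\subsection{Growth of the coefficients}

We begin with an upper bound. Fix $M>0$ and put $\rho=Mn^{-s}$, with $n$ large. On the whole circle $|t|=\rho$ we have $|\varepsilon|\le\rho^2$ and $|z|\le e^{4\rho}$. So the modulus of each cluster term is at most the corresponding term of \eqref{abs} multiplied by $\rho^{a/2}e^{6\rho V}$.

Only clusters with $a\le n/2$ contribute to $g_n$, and for these $\rho V\le CMa$. The multiplier is then at most $(\rho^{1/2}e^{6CM})^a$, which is less than $1$ for large $n$. Cauchy's inequality gives $|g_n|\le\rho^{-n}=(n^s/M)^n$. As $M$ is arbitrary,
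\begin{equation}\label{upper}
|g_n|^{1/n}=o(n^s).
\end{equation}

For the lower bound, note that $\varepsilon$ and $z$ have non-negative coefficients, and that those of $z$ are at least those of $e^{t}$. Put $a=|\partial A_\ell|$, so that $a\to\infty$ and $|A_\ell|\ge c\,a^{1+s}$ by \eqref{iso} and \eqref{box}. Fix a positive integer $M$ and take $n=(M+2)a$. The single polymer $A_\ell$ gives
$$W_n\ge2^{-a}\,\frac{|A_\ell|^{Ma}}{(Ma)!}\ge2^{-a}\Big(\frac{c\,a^s}{M}\Big)^{Ma}.$$
So $W$ is not Gevrey of any order less than $sM/(M+2)$. Since $M$ is arbitrary, it is not Gevrey of any order less than $s$.

The weights \eqref{w3} satisfy the hypotheses of Lemma~\ref{lem:growth} with $b=6$, and $s>1/3$. So $g$ is not Gevrey of any order less than $s$. By \eqref{upper} and Lemma~\ref{lem:type}, $g$ is not differentially algebraic. With \eqref{transfer2}, this proves our second result.

\begin{theorem}\label{thm:dimer}
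Let $\LL$ be a lattice of dimension $2$ or $3$ and co-ordination number $3$, with $|\partial A|\ge3$ for every finite non-empty set $A$. Then the monomer--dimer free energy $D(\mu)$ of $\LL^\triangle$ satisfies no algebraic differential equation on any interval of positive $\mu$. In particular this holds for the $(3,12^2)$ lattice.
\end{theorem}

\section{Conclusion}

For each of the four three-dimensional lattices whose STGF was evaluated in \cite{GR}, we have exhibited an isotropic, zero-field, nearest-neighbour Ising ferromagnet that has no solution of the type \eqref{onsager}. Its free energy is not any finite combination of STGFs, lattice Green functions, Mahler measures, hypergeometric functions or modular forms. The same is true of the monomer--dimer problem on a planar lattice whose close-packed limit is exactly solved.

For the Ising model one factor does two jobs. The weight $2$ of a non-zero spin is small $2$-adically, which carries a differential equation from $K=0$ to $K=i\pi/2$. It is large as a real number, which makes the equation impossible there. The spin-$\frac12$ model has no such factor. Similarly, the spin representation in Section 6 depends on the triangles. The corresponding questions for the spin-$\frac12$ simple cubic Ising model and for monomers and dimers on the square lattice remain open.

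\end{document}
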